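\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.8cm,right=3.8cm,top=4cm,bottom=4cm]{geometry}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\pc}{\mathrm{Precone}(G,\mathbf{s})}
\newcommand{\cone}{\mathrm{Cone}^{\omega}(G,\mathbf{s})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Focal lacunary hyperbolic groups]{Focal lacunary hyperbolic groups: a short proof of Le Boudec's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F69, 22D05, 20E08}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Le Boudec. If some asymptotic cone of a compactly generated locally compact group is a real tree on which the natural action fixes exactly one end, then the group is a semidirect product $H \rtimes \Z$ or $H \rtimes \R$ for a compacting action. The cone serves only to produce a compact generating set $K$ and an element $a$ of modulus greater than one such that $K^2a \subset K \cup aK \cup a^2K$. The structure of the group is then obtained by iterating this inclusion.
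\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Focal hyperbolic groups}

A non-elementary hyperbolic locally compact group may fix a point of its boundary, in which case it is called \textit{focal}. No discrete group is focal, but the groups $\R \rtimes \R$ and $\mathbb{Q}_p \rtimes \Z$, where the second factor acts by dilations, both are.

Caprace, Cornulier, Monod and Tessera showed that these examples are typical. An automorphism $\alpha$ of a locally compact group $H$ is \textit{compacting} if there is a compact set $V \subset H$ in which every sequence $(\alpha^n(h))_{n \geq 0}$, $h \in H$, eventually stays. By \cite[Theorem 7.3]{CCMT}, the focal hyperbolic groups are exactly the groups $H \rtimes \Z$ and $H \rtimes \R$ in which $H$ is non-compact and $1$ acts by a compacting automorphism.

\subsection{Lacunary hyperbolic groups}

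A compactly generated group $G$ is \textit{lacunary hyperbolic} if at least one of its asymptotic cones $\cone$ is a real tree. This condition is much weaker than hyperbolicity, as the finitely generated examples of Olshanskii, Osin and Sapir \cite{OOS} show. Each cone carries a transitive isometric action of a group $\pc$ of sequences in $G$, and Le Boudec discovered that when this action is focal, a single cone is enough to recover the structure described above.

\begin{thm}[{\cite[Theorem 1.1]{LB}}] \label{thm-intro}
Let $G$ be a compactly generated locally compact group. Suppose that for some $\mathbf{s}$ and $\omega$, the space $\cone$ is a real tree with exactly one end fixed by $\pc$. Then $G$ is a topological semidirect product $H \rtimes \Z$ or $H \rtimes \R$, in which $1$ acts on $H$ by a compacting automorphism.
\end{thm}

The group $H$ is non-compact (see Theorem \ref{thm-focal}), so it follows from \cite[Theorem 7.3]{CCMT}, as in \cite{LB}, that $G$ is focal hyperbolic. Theorem \ref{thm-intro} also underlies the results of \cite{LB} on asymptotic cut-points and on the structure of general lacunary hyperbolic groups.

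The purpose of this note is to give a shorter proof. We extract from the cone a ball $K \subset G$ and an element $a \in G$ such that
\begin{equation} \label{eq-key}
K^2 a \subset K \cup aK \cup a^2K \qquad \text{and} \qquad \Delta(a) > 1,
\end{equation}
where $\Delta$ is the modular function, and we make no further use of the cone. Iterating the inclusion shows that every sequence $(ga^n)_{n \geq 0}$ eventually stays in $\bigcup_{i \geq 0} a^iK$. The same holds when $a$ is replaced, in the sequence, by a conjugate of a large power of any $t$ with $\Delta(t)>1$. It follows at once that $\Delta$ has closed image and that the action on its kernel is compacting.

\subsection{Comparison with earlier work}

Two ideas are borrowed from \cite[Section 4.1]{LB}. The first is to take for $H$ the kernel of $\Delta$. The second is to prove non-unimodularity by covering a ball with three two-sided translates of a smaller ball \cite[Lemma 4.4]{LB}, an idea which Le Boudec traces to Dru\c{t}u and Sapir \cite[proof of Theorem 6.12]{DS}. The inclusion in \eqref{eq-key} is also a relative of the condition $\alpha(A \cdot A) \subset A$ on a subset $A \subset H$, which appears in the study of confining automorphisms in \cite[Section 4]{CCMT} and in \cite[Proposition 4.8]{LB}.

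The new point is that the three translates can be given the same right-hand factor, and that the covering can then be iterated in $G$ itself. In \cite{LB} the covering yields only a measure estimate, and the rest of the proof goes back to the cone for three further steps:
\begin{enumerate}[label=(\roman*)]
\item the image of $\Delta$ is shown to be closed by a cocompactness criterion for normal subgroups, based on minimal subtrees and on lifting rays from quotients;
\item for $H \rtimes \Z$, the $H$-valued sequences are shown to act horocyclically, and a suitable generating set is built from the resulting estimates;
\item the case of $H \rtimes \R$ is reduced to the previous one, by showing that the type of the action passes to cocompact normal subgroups.
\end{enumerate}
The iteration replaces all three. We use neither the classification of actions on real trees nor any result of \cite{LB} or \cite{CCMT}. Besides Haar measure and the open mapping theorem, our only outside tool is the classical fact that a quotient map onto $\R$ splits, which \cite{LB} uses for the same purpose.

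\subsection{Structure of the paper}

Section \ref{sec-preli} fixes notation. In Section \ref{sec-cones} we derive \eqref{eq-key} from the hypothesis on the cone, and in Section \ref{sec-focal} we deduce Theorem \ref{thm-intro} from \eqref{eq-key}.

\section{Preliminaries} \label{sec-preli}

\subsection{Asymptotic cones}

Let $G$ be a locally compact group generated by a compact set $S$. We write $d_S$ for the left-invariant word metric, and $B(r)$ for the closed ball of radius $r$ about the identity $e$. This ball is compact and symmetric.

Fix a sequence $\mathbf{s} = (s_n)$ of positive reals tending to infinity and a non-principal ultrafilter $\omega$. The sequences $(g_n)$ in $G$ for which $d_S(e,g_n)/s_n$ is bounded form a group $\pc$ under termwise multiplication. The metric space associated with the pseudo-metric $\lim^{\omega} d_S(g_n,h_n)/s_n$ on this group is $\cone$. Left multiplication gives a transitive isometric action of $\pc$ on it.

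\subsection{Real trees}

An \textit{end} of a real tree is a class of geodesic rays, two rays being equivalent when they share a subray. Each end is represented by exactly one ray issuing from a given point. If $\xi$ is the ray from $o$ to some end, then the ray from $x$ to the same end is contained in $[x,o] \cup \xi$. A point is a \textit{branching point} if its complement has at least three connected components.

\subsection{Locally compact groups}

We denote by $\mu$ a left Haar measure on $G$. The modular function is the continuous homomorphism $\Delta: G \to \R_+^*$ defined by $\mu(Ug^{-1}) = \Delta(g)\mu(U)$ for Borel sets $U$.

An automorphism $\alpha$ is compacting as soon as a conjugate of one of its positive powers is. Indeed, if the compact set $V$ works for $\beta^{-1}\alpha^q\beta$, then $\bigcup_{0 \leq r < q} \alpha^r(\beta(V))$ works for $\alpha$.

We will need a special case of the lifting theorem for one-parameter subgroups; see \cite[Theorem 4.15.1]{MZ}, and also \cite{Glo}.

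\begin{thm} \label{thm-lift}
If $\chi$ is a continuous open homomorphism from a locally compact group $G$ onto $\R$, then there is a continuous homomorphism $\sigma: \R \to G$ with $\chi \circ \sigma = \mathrm{id}$.
\end{thm}

When $G$ is compactly generated, every continuous homomorphism from $G$ onto $\R$ is open, by the open mapping theorem.

\section{From the asymptotic cone to a single scale} \label{sec-cones}

We begin with a covering property and a packing property in the tree.

\begin{lem} \label{lem-tree}
Let $\Gamma$ be a group acting transitively by isometries on a real tree $T$ and fixing exactly one end, and let $o \in T$.
\begin{enumerate}[label=(\alph*)]
\item There is $\gamma \in \Gamma$ such that for every $g \in \Gamma$ with $d(o,go) \leq 7$, the point $g\gamma o$ is within distance $5/2$ of $\{o, \gamma o, \gamma^2 o\}$.
\item There are four points at distance less than $4$ from $o$ whose mutual distances are greater than $6$.
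\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi: [0,\infty) \to T$ be the ray from $o$ to the fixed end. For every $g \in \Gamma$, the ray from $go$ to this end is $g\xi$.

(a). Choose $\gamma$ with $\gamma o = \xi(5)$. Then $\gamma\xi$ is the subray of $\xi$ starting at $\xi(5)$, so $\gamma^2 o = \xi(10)$. Suppose that $d(o,go) \leq 7$. The point $y = g\gamma o = g\xi(5)$ lies in $[go,o] \cup \xi$, at distance $5$ from $go$. If $y \in [go,o]$, then $d(o,y) \leq 2$. Otherwise $y = \xi(r)$ with $0 \leq r \leq 12$, and $r$ is within $5/2$ of $0$, $5$ or $10$.

(b). Since $T$ contains a ray, transitivity makes every point the midpoint of a segment of length $2$. So every segment can be prolonged by one unit at either extremity, and hence extends to a line. The tree is not itself a line, as $\Gamma$ would then fix both of its ends. It therefore has a branching point, and by transitivity all its points are branching points. For $i = 1,\ldots,4$, we can thus choose a segment $[\xi(i/5),x_i]$ of length $3$ meeting $\xi$ only at $\xi(i/5)$. Then $d(o,x_i) = 3 + i/5$, and $d(x_i,x_j) = 6 + |i-j|/5$ for $i \neq j$.
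\end{proof}

Following \cite{LB}, we say that a group satisfying the hypotheses of Theorem \ref{thm-intro} is \textit{focal lacunary hyperbolic}.

\begin{prop} \label{prop-scale}
If $G$ is focal lacunary hyperbolic, then there are a compact symmetric generating set $K$ containing $e$ and an element $a \in G$ such that
\[ K^2 a \subset \{e,a,a^2\}K \qquad \text{and} \qquad \Delta(a) \geq 4/3. \]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-tree} to the action of $\pc$ on $\cone$, with $o$ the class of the constant sequence $(e)$, and write $\gamma = (a_n)$. We claim that for $\omega$-almost every $n$,
\begin{equation} \label{eq-cover}
B(7s_n)\, a_n \subset \{e,a_n,a_n^2\}\, B(3s_n).
\end{equation}
For each $n$ at which \eqref{eq-cover} fails, choose $g_n \in B(7s_n)$ such that $g_na_n$ is outside the right-hand side, and put $g_n = e$ for the other $n$. If \eqref{eq-cover} failed $\omega$-almost surely, then $g = (g_n)$ would satisfy $d(o,go) \leq 7$ and $d(g\gamma o,\gamma^j o) \geq 3$ for $j = 0,1,2$, contrary to part (a) of the lemma. This proves the claim.

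Now represent the four points of part (b) by sequences in $G$. For $\omega$-almost every $n$, their $n$-th terms lie in $B(4s_n)$ and are more than $6s_n$ apart, so that $B(7s_n)$ contains four disjoint left translates of $B(3s_n)$.

Fix an index $n$ with both properties, so large that $K = B(3s_n)$ contains $S$ and has positive measure. This is possible because the balls $B(3s_n)$ exhaust $G$. Put $a = a_n$. Since $K^2 \subset B(7s_n)$, the required inclusion follows from \eqref{eq-cover}. Moreover
\[ 4\mu(K) \leq \mu\big(B(7s_n)\big) \leq \mu\big(\{e,a,a^2\}Ka^{-1}\big) \leq 3\Delta(a)\mu(K). \qedhere \]
\end{proof}

\section{Focal lacunary hyperbolic groups} \label{sec-focal}

In this section we prove Theorem \ref{thm-intro}, in the following more precise form.

\begin{thm} \label{thm-focal}
Let $G$ be a focal lacunary hyperbolic group, and let $H = \ker \Delta$. Then $H$ is non-compact, and $G$ is a topological semidirect product $H \rtimes \Z$ or $H \rtimes \R$ in which $1$ acts on $H$ by a compacting automorphism.
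\end{thm}

The first step is the iteration of \eqref{eq-key}, which involves no topology.

\begin{lem} \label{lem-iterate}
Let $K$ be a symmetric generating set of a group $G$, with $e \in K$. Let $a \in G$ and $P = \{a^i : i \geq 0\}$, and assume that $K^2a \subset PK$. Let $u = a$, or $u = ka^j$ with $k \in K$ and $j \geq 2$. Then for every $g \in G$, we have $gu^n \in PK$ for all large $n$.
\end{lem}

\begin{proof}
The sets $PK^m$, $m \geq 1$, increase and exhaust $G$. It is therefore enough to prove that
\begin{equation} \label{eq-descent}
PK^{m+1}u \subset PK^m \qquad \text{for all } m \geq 1.
\end{equation}
Indeed, the sequence $(gu^n)$ then reaches $PK$, and it stays there because $PKu \subset PK^2u \subset PK$.

From $Ka \subset PK$ we get $PKa \subset PK$, hence $KP \subset PK$, and so $K^{m-1}P \subset PK^{m-1}$. Consequently
\[ PK^{m+1}a = PK^{m-1}(K^2a) \subset PK^{m-1}PK \subset PK^m, \]
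which is \eqref{eq-descent} for $u = a$. Applying this case $j$ times gives the other one:
\[ PK^{m+1}ka^j \subset PK^{m+j}a^j \subset PK^m. \qedhere \]
\end{proof}

\begin{prop} \label{prop-character}
Let $G$, $K$ and $a$ be as in Lemma \ref{lem-iterate}, with $G$ locally compact and $K$ compact. Let $\chi: G \to \R$ be a continuous homomorphism with $\chi(a) = 1$, and let $H$ be its kernel. Then:
\begin{enumerate}[label=(\alph*)]
\item $\chi(G)$ is closed in $\R$;
\item for every $t \in G$ with $\chi(t) > 0$, the automorphism $h \mapsto t^{-1}ht$ of $H$ is compacting.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Lemma \ref{lem-iterate} with $u = a$ gives $G = PKP^{-1}$. So $\chi(G) = \Z + \chi(K)$, which is closed since $\chi(K)$ is compact.

(b). Let $M = \max_K |\chi|$, and choose $q \geq 1$ with $\chi(t^q) \geq M+2$. As $t^q \in PKP^{-1}$, the element $t^q$ is conjugate to some $u = ka^j$ with $k \in K$ and $j \in \Z$. It suffices to show that $h \mapsto u^{-1}hu$ is compacting.

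We have $j = \chi(t^q) - \chi(k) \geq 2$, so Lemma \ref{lem-iterate} applies to $u$. Given $h \in H$, both $u^n$ and $hu^n$ thus lie in $PK$ for all large $n$, and then
\[ u^{-n}hu^n \in H \cap (PK)^{-1}PK = H \cap K\langle a \rangle K. \]
The set on the right does not depend on $h$. It is compact, because the closed subgroup $H$ can meet $Ka^iK$ only if $|i| \leq 2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-focal}]
Take $K$ and $a$ from Proposition \ref{prop-scale}, and apply Proposition \ref{prop-character} to $\chi = \log \Delta / \log \Delta(a)$, whose kernel is $H$. By (a), the non-trivial group $\Lambda = \chi(G)$ is either infinite cyclic or equal to $\R$. So $\chi$ has a continuous homomorphic section $\sigma: \Lambda \to G$: lift a generator in the first case, and use Theorem \ref{thm-lift} in the second. The map $(h,r) \mapsto h\sigma(r)$ is a topological isomorphism $H \rtimes \Lambda \to G$, with inverse $g \mapsto \big(g\,\sigma(\chi(g))^{-1},\chi(g)\big)$.

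By (b), the automorphism $h \mapsto \sigma(r)h\sigma(r)^{-1}$ is compacting for every negative $r \in \Lambda$. Identifying $\Lambda$ with $\Z$ or $\R$ by an order-reversing isomorphism gives the required decomposition.

Finally, if $H$ were compact, then $\chi^{-1}([-1,1])$ would be a compact neighbourhood of $e$ invariant under conjugation by $a$. This would force $\Delta(a) = 1$, a contradiction.
\end{proof}

\end{document}
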